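\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}

\title{2-Colouring hypergraphs with three monotone coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{shift-chain} is a uniform hypergraph on $[n]$ whose edges, written as increasing vectors, are totally ordered coordinatewise. Smith recently proved that shift-chains of uniformity at least $4$ are properly $2$-colourable. We show that it is enough to impose the ordering condition on any three coordinates which are not consecutive. This is optimal: for every uniformity $r\ge3$ and every set of coordinates not containing such a triple, deciding $2$-colourability is NP-complete. In particular, it is NP-complete for $3$-uniform shift-chains. The positive result follows from a structure theorem for $3$-uniform shift-chains, which also implies the theorem of Pach and P\'alv\"olgyi on special shift-chains. Finally, we answer a question of Ueckerdt by showing that a union of two shift-chains may need four colours, however large the uniformity.
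\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

A vertex colouring of a hypergraph is \emph{proper} if no edge is monochromatic. Since recognising the properly $2$-colourable hypergraphs is NP-complete~\cite{Lovasz}, it is natural to look for structural conditions which guarantee such a colouring. We study conditions which refer to an ordering of the vertices.

Let $\cH$ be an $r$-uniform hypergraph on $[n]$, and write each edge as a vector $\vec e=(e_1,\dots,e_r)$ with $e_1<\dots<e_r$. Given $I\subseteq[r]$, we call $\cH$ an \emph{$I$-chain} if any two edges $\vec e,\vec f$ satisfy
\[
e_i\le f_i\ \text{ for all } i\in I\qquad\text{or}\qquad f_i\le e_i\ \text{ for all } i\in I.
\]
For $I=[r]$, these are the \emph{$r$-shift-chains}, which P\'alv\"olgyi~\cite{Palvolgyi} introduced in connection with the decomposition of geometric coverings. He asked in 2010 whether they are properly $2$-colourable once $r$ is large. The question was repeated in~\cite{Survey,PP,Ueckerdt} and was recently settled by Smith.

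\begin{theorem}[Smith~\cite{Smith}]\label{thm:smith}
For $r\ge4$, every $r$-shift-chain is properly $2$-colourable.
\end{theorem}

The statement is false for $r\le3$. This leaves two questions: how much of the hypothesis is needed, and which $3$-shift-chains are properly $2$-colourable? Our main result determines exactly which sets of coordinates suffice, and shows that no other set admits an efficient test unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:main}
Fix $r\ge3$ and $I\subseteq[r]$.
\begin{enumerate}[(i)]
\item If $|I|\ge3$ and $I$ is not a set of three consecutive integers, then every $r$-uniform $I$-chain has a proper $2$-colouring, which can be found in linear time.
\item Otherwise, some $r$-uniform $I$-chains are not properly $2$-colourable, and it is NP-complete to decide whether a given one is.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:smith} is the case $I=[r]$ of (i). Already for $r=4$, part (i) allows us to drop all assumptions on the second coordinate, or all assumptions on the third. The resulting class is much larger: a $4$-shift-chain has fewer than $4n$ edges, whereas the $\binom{n-2}{2}$ edges $(1,u,v,n)$ form a $\{1,3,4\}$-chain. By (ii), the $2$-colourability of $3$-shift-chains is NP-complete. As the case $r=2$ is a test for bipartiteness, this settles the complexity for shift-chains of every uniformity.

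We deduce (i) from the fact that every $3$-shift-chain is very nearly $2$-colourable. Call a vertex $v$ of a $3$-shift-chain a \emph{pivot} if there are edges $\vec f,\vec g$ with $f_2=g_2=v$, $f_1<g_1$ and $f_3<g_3$.

\begin{theorem}\label{thm:structure}
Every $3$-shift-chain has a $2$-colouring, computable in linear time, in which each monochromatic edge $\vec f$ has the following properties:
\begin{enumerate}[(a)]
\item every vertex strictly between $f_1$ and $f_2$ has the colour opposite to that of $\vec f$;
\item both $f_1$ and $f_2$ are pivots.
\end{enumerate}
\end{theorem}

By (a), a single colouring is proper for all the sets obtained by adding to an edge any vertex from its first gap. By symmetry, another colouring does the same for the second gap. One would like to treat both gaps at once, but this is impossible.

\begin{proposition}\label{prop:both}
There is a $3$-shift-chain such that, in every $2$-colouring, some edge $\vec f$ is monochromatic and shares its colour with a fourth vertex between $f_1$ and $f_3$.
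\end{proposition}

Another way to weaken the hypothesis is to allow several chains. Ueckerdt~\cite{Ueckerdt} asked whether, for every $r$, there are two $r$-shift-chains on $[n]$ whose union is not properly $3$-colourable. We show that there are.

\begin{theorem}\label{thm:union}
For all $k\ge1$ and $r\ge2$, there are $k$ $r$-shift-chains on a common vertex set $[n]$ whose union is not properly $(2k-1)$-colourable.
\end{theorem}

The product of two proper $2$-colourings uses four colours, so for every $r\ge4$ the largest chromatic number of a union of two $r$-shift-chains is exactly $4$. We do not determine the corresponding value for $k\ge3$.

After an outline and some background, we define the colouring of Theorem~\ref{thm:structure} in Section~\ref{sect:algorithm} and analyse it in Section~\ref{sect:proof}. Section~\ref{sect:hard} proves Theorem~\ref{thm:main}(ii), and Section~\ref{sect:limits} proves Proposition~\ref{prop:both} and Theorem~\ref{thm:union}.

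\subsection{Algorithm outline}

We colour consecutive intervals of $[n]$ alternately. A first pass, from left to right, selects a sequence of edges greedily. A second pass, from right to left, places one change of colour inside each selected edge. A third pass adds further changes of colour, each of which isolates a single vertex.

This three-stage design is taken from Smith's algorithm~\cite{Smith} for $4$-shift-chains, whose analysis uses the monotonicity of all four coordinates. We give explicit rules for the three stages which refer to triples only. This lets us examine each edge directly in the final colouring, and so also gives a short proof of Theorem~\ref{thm:smith}.

\subsection{Observations about shift-chains}

Distinct edges of an $r$-shift-chain have distinct sums, so there are fewer than $rn$ of them. All shift-chains are properly $3$-colourable~\cite{Bosek}. On the other hand, for every $r$ there is an $r$-shift-chain with no $3$-colouring in which every edge receives all three colours~\cite{Ueckerdt}.

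The first $3$-shift-chain with no proper $2$-colouring is due to Fulek (see~\cite{Palvolgyi}). We shall reuse parts of the following example of Smith~\cite{Smith}:
\begin{equation}\label{eqn:example}
123,\ 145,\ 245,\ 345,\ 346,\ 357,\ 467,\ 567,\ 568,\ 569,\ 789.
\end{equation}
Here our algorithm colours the intervals $12\,|\,3\,|\,4\,|\,5\,|\,678\,|\,9$ alternately, and only $467$ is monochromatic.

Pach and P\'alv\"olgyi~\cite{PP} call a shift-chain \emph{special} if $\max(\vec f\setminus\vec g)<\min(\vec g\setminus\vec f)$ whenever $\vec f$ precedes $\vec g$. They proved that special shift-chains of uniformity at least $3$ are properly $2$-colourable. Two edges witnessing a pivot violate this condition, since $f_3\in\vec f\setminus\vec g$ and $g_1\in\vec g\setminus\vec f$. Thus Theorem~\ref{thm:structure} contains their result for uniformity $3$ through (b), and Smith's through (a).

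\subsection{Notation}

We write $[a,b]$ for the set of integers $x$ with $a\le x\le b$. We write $\vec f\le\vec g$ if $f_j\le g_j$ for all $j$, and $\vec f<\vec g$ if moreover $\vec f\ne\vec g$. We repeatedly use that, in a shift-chain, $f_j<g_j$ for a single $j$ implies $\vec f<\vec g$. For vertices or sets of vertices, $X<Y$ means that all of $X$ precedes all of $Y$.

\section{Our algorithm}\label{sect:algorithm}

Throughout this section and the next, $\cH$ is a $3$-shift-chain on $[n]$ with at least one edge.

\textbf{Stage 1: Select edges greedily.}
Let $\vec e(1)$ be the least edge. Given $\vec e(i)=(a_i,b_i,c_i)$, let $\vec e(i+1)$ be the least edge whose first vertex is at least $c_i$. If there is no such edge, stop and set $s\coloneqq i$.

\textbf{Stage 2: Choose the blocks.}
Set $y_{s+1}\coloneqq n+1$ and $y_s\coloneqq c_s$. For $i=s-1,\dots,1$, let $\vec g(i)$ be the least edge whose last vertex is at least $y_{i+1}$, and set
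\[
y_i\coloneqq\min\{c_i,\ g_2(i)\}.
\]
By downward induction, these are well defined and $b_i\le y_i\le c_i$. Indeed, if $b_{i+1}\le y_{i+1}\le c_{i+1}$, then $\vec e(i+1)$ is a candidate for $\vec g(i)$. Furthermore, $g_3(i)\ge y_{i+1}>a_{i+1}\ge c_i$, so $\vec g(i)>\vec e(i)$ and $g_2(i)\ge b_i$. We record that
\begin{equation}\label{eqn:order}
a_i<b_i\le y_i\le c_i<y_{i+1}\quad(i\le s),\qquad c_i\le a_{i+1}\ \text{ and }\ \vec e(i)<\vec g(i)\quad(i<s).
\end{equation}
The \emph{blocks} are $B_0\coloneqq[1,y_1-1]$ and $B_i\coloneqq[y_i,y_{i+1}-1]$ for $i\in[s]$.

\textbf{Stage 3: Split some blocks.}
The indices $0$ and $1$ are not split. For $i=2,\dots,s$ in turn, declare $i$ to be \emph{split} if $i-1$ is not split and there is an edge $\vec h$, called a \emph{witness}, with
\[
h_1<y_{i-1}\qquad\text{and}\qquad h_2\ge y_i.
\]
If $i$ is split, divide $B_i$ into the two intervals $\{y_i\}$ and $L_i\coloneqq B_i\setminus\{y_i\}$; Lemma~\ref{lem:pivot} shows that $L_i$ is non-empty. If $i$ is not split, leave $B_i$ whole and put $L_i\coloneqq B_i$. Finally, colour the resulting intervals alternately red and blue, from left to right.

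Thus each $L_i$ is monochromatic, and $y_i$ has the colour opposite to that of $L_{i-1}$. When $i$ is split, the colour of $y_i$ is also opposite to that of $L_i$.

\section{Proof of correctness}\label{sect:proof}

We first describe the situation in which a block can be split.

\begin{lemma}\label{lem:pivot}
Let $i\in[2,s]$, and suppose that some edge $\vec h$ satisfies $h_1<c_{i-1}$ and $h_2\ge y_i$. Then $i<s$,
\[
h_2=y_i=b_i=g_2(i)<c_i,
\]
and $y_i$ is a pivot. In particular, this applies when $i$ is split and $\vec h$ is a witness.
\end{lemma}

\begin{proof}
As $h_1<c_{i-1}\le a_i$, we have $\vec h<\vec e(i)$. Hence $h_2\le b_i\le y_i\le h_2$, and equality holds throughout. So $y_i<c_i$, which by Stage~2 forces $i<s$ and $y_i=g_2(i)$. By \eqref{eqn:order},
\[
h_1<a_i\le g_1(i)\qquad\text{and}\qquad h_3\le c_i<y_{i+1}\le g_3(i),
\]
so $\vec h$ and $\vec g(i)$ show that $y_i$ is a pivot. The last assertion holds because $y_{i-1}\le c_{i-1}$.
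\end{proof}

Together with \eqref{eqn:order}, the lemma shows that $c_i\in L_i$ for every $i\in[s]$. We next locate the vertices of an arbitrary edge.

\begin{lemma}\label{lem:locate}
Let $\vec f$ be an edge, and let $i$ be the largest index with $\vec e(i)\le\vec f$. Then
\begin{enumerate}[(F1)]
\item $f_1<c_i\le f_3$;
\item if $f_1<y_i$, then $f_1\in L_{i-1}$;
\item if $i<s$, then $f_2\le y_{i+1}$ and $f_3<y_{i+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f_1\ge c_i$, then Stage~1 selects an edge $\vec e(i+1)\le\vec f$, contrary to the choice of $i$. Since $\vec e(i)\le\vec f$, we obtain (F1). Statement (F2) is trivial for $i=1$, and otherwise follows from $f_1\ge a_i\ge c_{i-1}\in L_{i-1}$. If $i<s$, then $\vec f<\vec e(i+1)$, so (F3) follows from \eqref{eqn:order}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $\vec f$ be a monochromatic edge, and take $i$ as in Lemma~\ref{lem:locate}.

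Suppose first that $f_3<y_{i+1}$, so that $f_3\in L_i$ by (F1). We claim that $f_1<y_i$. For $i=s$, this is (F1). For $i<s$, we have $\vec f<\vec g(i)$, so $f_1<f_2\le g_2(i)$, and the claim again follows from (F1). Hence $f_1\in L_{i-1}$. If $i$ is not split, then $f_1$ and $f_3$ have different colours. If $i$ is split, then Lemma~\ref{lem:pivot} gives $y_i=b_i\le f_2\le g_2(i)=y_i$, so $f_1$ and $f_2$ have different colours. In either case we have a contradiction.

Therefore $f_3\ge y_{i+1}$, which means that $i<s$ and $\vec f\ge\vec g(i)$. Using (F3), we get
\begin{equation}\label{eqn:middle}
y_i\le f_2\le y_{i+1}\qquad\text{and}\qquad f_3\in B_{i+1}.
\end{equation}

Suppose next that $i+1$ is split, with witness $\vec h$. Then $i$ is not split. If $f_2=y_{i+1}$, then $f_3\in L_{i+1}$ has a different colour from $f_2$. Otherwise $f_2<y_{i+1}\le h_2$, so $\vec f<\vec h$ and $f_1\le h_1<y_i$. Then $f_1\in L_{i-1}$ and $f_2\in B_i$ have different colours. Again, both cases are impossible.

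Thus $i+1$ is not split and $B_{i+1}$ is monochromatic, say red. Then $\vec f$ is red and $L_i$ is blue. If $i$ were not split, then $\vec f$ would avoid $B_i=L_i$. By (F1) and \eqref{eqn:middle}, this would give $f_1<y_i$ and $f_2=y_{i+1}$, and $i+1$ would be split with witness $\vec f$. So $i$ is split, $y_i$ is red and $L_{i-1}$ is blue.

By (F1) and (F2), we have $f_1\in L_{i-1}\cup\{y_i\}\cup L_i$, whence $f_1=y_i$. Now \eqref{eqn:middle} gives $f_2=y_{i+1}$. The vertices strictly between $f_1$ and $f_2$ form the blue interval $L_i$, which proves (a). For (b), apply Lemma~\ref{lem:pivot} to the split index $i$, and also to the index $i+1$ with $\vec h=\vec f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Choose $i<j<k$ in $I$ with $k-i\ge3$. After reversing the order of the vertices if necessary, we may assume that $j\ge i+2$. The triples $(e_i,e_j,e_k)$ form a $3$-shift-chain, which we colour as in Theorem~\ref{thm:structure}. If the triple of an edge $\vec e$ is monochromatic, then $e_{i+1}$ has the opposite colour, since it lies strictly between $e_i$ and $e_j$.
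\end{proof}

The same argument applies to non-uniform hypergraphs. It suffices that each edge contain vertices $a<v<b<c$ such that the chosen triples $(a,b,c)$ form a shift-chain.

\subsection{Linear time complexity}

Bucketing the triples by their sums sorts them and removes repetitions in time linear in the number of vertices and edges. Stage~1 is one forward scan of the sorted list. Since $\vec g(i)\le\vec g(i+1)$, Stage~2 is one backward scan. In Stage~3, if the index $i$ has a witness, then the greatest edge with first vertex below $y_{i-1}$ is one, so a further forward scan suffices.

\section{Proof of hardness}\label{sect:hard}

All the problems in Theorem~\ref{thm:main}(ii) belong to NP. We begin with the main case, which we reduce from the NP-complete problem 3-SAT~\cite{Karp}.

\begin{lemma}\label{lem:three}
Given a formula in conjunctive normal form with three literals per clause, one can construct in polynomial time a $3$-shift-chain which is properly $2$-colourable if and only if the formula is satisfiable.
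\end{lemma}

\begin{proof}
We pass the states of a list of \emph{wires} through a sequence of layers, performing one test per layer. Some wires are designated as \emph{unit} wires. The list consists of, in order:
\begin{itemize}
\item two unit wires;
\item for each variable $x$, wires $w_x$ and $w_{\neg x}$, followed by a unit wire;
\item for each clause $C$, a unit wire $C^0$, followed by wires $C^1,C^2,C^3$;
\item two more unit wires.
\end{itemize}
Number the wires $1,\dots,m$. A \emph{test} is a pair $(i,j)$ of wires with $i<j\le m-2$, and its \emph{target} is the wire $j+1$. We list first the tests $(w_x,w_{\neg x})$ for all variables $x$. Then, for each clause $C=\ell_1\vee\ell_2\vee\ell_3$, we list the tests $(w_{\ell_k},C^{k-1})$ for $k=1,2,3$ in this order. Let $T$ be the total number of tests.

The vertices are
\[
1<\dots<7<V_0<V_1<\dots<V_T<p<q<z_1<z_2<z_3,
\]
where the \emph{layer} $V_t$ consists of vertices $v^t_1<\dots<v^t_m$, one for each wire. The edges come in three groups.
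\begin{enumerate}[(E1)]
\item Take the first seven edges of \eqref{eqn:example}, followed by $(5,6,v^0_h)$ for each unit wire $h$.
\item For $t=1,\dots,T$, let $(i,j)$ be the $t$th test, and abbreviate $u_h=v_h^{t-1}$ and $v_h=v_h^t$. Take
\begin{gather*}
(u_1,u_2,v_1),\qquad (u_1,u_h,v_h)\ \text{ for }2\le h\le j,\qquad (u_i,u_j,v_{j+1}),\\
(u_h,u_m,v_h)\ \text{ for }j<h<m,\qquad (u_{m-1},u_m,v_m).
\end{gather*}
We call $(u_i,u_j,v_{j+1})$ the \emph{test edge}, and the others \emph{copying edges}.
\item Take $(v^T_1,v^T_2,p)$, then $(v^T_1,v^T_{C^3},q)$ for each clause $C$, then $(p,q,z_k)$ for $k=1,2,3$, and finally $(z_1,z_2,z_3)$.
\end{enumerate}
Each coordinate is non-decreasing along this list of edges, so we have a shift-chain.

Put $V_{-1}\coloneqq\{5,6\}$ and $V_{T+1}\coloneqq\{p,q\}$. Given a colouring, call a vertex of $V_t$ \emph{on} if it is red and $t$ is even, or blue and $t$ is odd, and \emph{off} otherwise. An edge with two vertices in $V_{t-1}$ and one in $V_t$ is monochromatic exactly when its states are
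\begin{equation}\label{eqn:states}
(\text{on},\text{on},\text{off})\qquad\text{or}\qquad(\text{off},\text{off},\text{on}).
\end{equation}

Suppose that the formula has a satisfying assignment. In each of $V_0,\dots,V_T$, let the unit wires be on, let $w_\ell$ be on exactly when the literal $\ell$ is false, and, for $k\in[3]$, let $C^k$ be on exactly when the first $k$ literals of $C$ are false. Let $p$ be on and $q$ be off. Colour $1,5,6,z_1$ blue and $2,3,4,7,z_2,z_3$ red.

The edges in (E1) are then properly coloured. In a copying edge, one of the first two vertices is on and the other has the state of the third, so \eqref{eqn:states} does not occur. In the test edge of a variable, the first two vertices have different states. In a test edge of a clause, the third vertex is on if and only if both of the others are. Finally, every wire $C^3$ is off, so the edges in (E3) are also properly coloured.

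Conversely, take a proper $2$-colouring. Since $\{1,2,3\}$ contains both colours, the vertices $4$ and $5$ have different colours. If $5$ and $6$ had different colours too, then the edges $346$ and $467$ would give both $3$ and $7$ the colour of $5$, making $357$ monochromatic. We may therefore assume that $5$ and $6$ are both blue, that is, on.

By \eqref{eqn:states}, all unit wires are on in $V_0$. By induction on $t\in[T]$, the copying edges show that the wires $1,2,m-1,m$ remain on, and hence that every wire which is on in $V_{t-1}$ is on in $V_t$. It follows that $p$ is on. Since $\{z_1,z_2,z_3\}$ contains both colours, $p$ and $q$ have different colours, so $q$ is off. By (E3), every wire $C^3$ is off in $V_T$.

The target of the test $(w_x,w_{\neg x})$ is a unit wire, so by \eqref{eqn:states} at least one of $w_x,w_{\neg x}$ is on from that test onwards. For each variable, choose such a literal and make it false. If all three literals of a clause $C$ were false, then the three tests of $C$ would successively force $C^1$, $C^2$ and $C^3$ to be on, a contradiction. So the formula is satisfied.
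\end{proof}

Unrestricted coordinates at either end of the edges make no difference.

\begin{lemma}\label{lem:pad}
Given a $d$-uniform $J$-chain $\cF$, one can construct in polynomial time a $(d+1)$-uniform $J$-chain which is properly $2$-colourable if and only if $\cF$ is. The same holds with a $\{j+1:j\in J\}$-chain as the output.
\end{lemma}

\begin{proof}
Take two copies $\cF_1<\cF_2$ of $\cF$, followed by one more vertex $z$. For every edge $\vec e$ of either copy and every vertex $x>e_d$, form the edge $(\vec e,x)$. This gives a $J$-chain, which is properly $2$-colourable if $\cF$ is.

If $\cF$ is not, then any $2$-colouring has a monochromatic edge in $\cF_1$, say a red one. In a proper colouring, $z$ and all the vertices of $\cF_2$ would then be blue, but these vertices contain an edge. The second statement follows by symmetry.
\end{proof}

It remains to deal with two coordinates which are far apart.

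\begin{lemma}\label{lem:two}
Given any $d$-uniform hypergraph $\cF$, one can construct in polynomial time a $(d+1)$-uniform $\{1,d+1\}$-chain which is properly $2$-colourable if and only if $\cF$ is.
\end{lemma}

\begin{proof}
Take $u_0<\dots<u_d<\cF_0<\dots<\cF_d<v$, where each $\cF_k$ is a copy of $\cF$. The edges are $(u_0,\dots,u_d)$, together with $(u_k,\vec e)$ and $(\vec e,v)$ for every $k$ and every edge $\vec e$ of $\cF_k$. Each pair of a first and a last vertex has the form $(u_0,u_d)$, $(u_k,x)$ or $(x,v)$, with $x$ a vertex of $\cF_k$. Any two such pairs are comparable, as required.

If $\cF$ is properly $2$-colourable, colour every copy properly and give $u_0$ and $u_1$ different colours. Conversely, in a proper $2$-colouring some $u_k$ differs in colour from $v$, and then no edge of $\cF_k$ can be monochromatic in either colour.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
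If $I$ is contained in a set of three consecutive elements of $[r]$, apply Lemma~\ref{lem:three} and then Lemma~\ref{lem:pad} a total of $r-3$ times, on the appropriate sides. Otherwise $I=\{i,i+d\}$ with $d\ge3$. In this case, Lemmas~\ref{lem:three} and~\ref{lem:pad} reduce 3-SAT to the $2$-colourability of $d$-uniform hypergraphs. We then apply Lemma~\ref{lem:two}, followed by Lemma~\ref{lem:pad} another $r-d-1$ times. In both cases, an unsatisfiable formula yields an $I$-chain with no proper $2$-colouring.
\end{proof}

\section{Limits of further extensions}\label{sect:limits}

\subsection{Both gaps at once}

\begin{proof}[Proof of Proposition~\ref{prop:both}]
Call a colouring \emph{tame} if no monochromatic edge $\vec f$ shares its colour with a fourth vertex between $f_1$ and $f_3$. A \emph{zone} is an interval of six vertices. For a zone $Z$ and vertices $u<Z<v<w$, let $[u\mid Z]$ denote the edges $(u,z,z+1)$ with $z,z+1\in Z$, and let $[Z\mid v,w]$ denote the edges $(z,v,w)$ with $z\in Z$. A tame colouring has two properties.
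\begin{enumerate}[(T1)]
\item If $[u\mid Z]$ is present, then no three consecutive vertices of $Z$ have the colour of $u$. So $Z$ has two vertices of the opposite colour.
\item If $[Z\mid v,w]$ is present and $Z$ has two vertices of some colour, then $v$ and $w$ do not both have that colour.
\end{enumerate}

We first force two given vertices $v<w$ to differ. Place vertices $u_1<\dots<u_4$ and then zones $Z_1<\dots<Z_4$ to their left. Take the edge $(u_1,u_2,u_4)$, then $[u_k\mid Z_k]$ for $k\in[4]$, and then $[Z_k\mid v,w]$ for $k\in[4]$. In a tame colouring, both colours occur among the $u_k$, so $v$ and $w$ have different colours by (T1) and (T2).

Now take vertices and zones
\[
a<a'<Y_0<Y_1<\dots<Y_5<p<c<u<q<x<x',
\]
with the edges
\begin{gather*}
[a\mid Y_0],\quad [a'\mid Y_1],\ \dots,\ [a'\mid Y_5],\quad [Y_0\mid p,c],\quad [Y_1\mid p,u],\quad [Y_2\mid p,q],\\
[Y_3\mid c,q],\quad [Y_4\mid c,x],\quad [Y_5\mid c,x'],\quad (p,q,x').
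\end{gather*}
Precede these by the gadget above for the pair $a,a'$. Follow them by its mirror image for the pair $u,q$, with the new vertices placed after $x'$. Each coordinate is non-decreasing along the resulting list, so this is a shift-chain.

Suppose that it has a tame colouring, say with $a$ blue and $a'$ red. By (T1), $Y_0$ has two red vertices and each of $Y_1,\dots,Y_5$ has two blue vertices. If $p$ were blue, then (T2) would make both $u$ and $q$ red, although they must differ. So $p$ is red. By (T2), $c$ is blue, and hence $q$, $x$ and $x'$ are red. The edge $(p,q,x')$ and the vertex $x$ contradict tameness.
\end{proof}

\subsection{Unions of shift-chains}

We combine the extension step of Ueckerdt~\cite{Ueckerdt} with the tree hypergraph of Pach, Tardos and T\'oth~\cite{PTT}.

\begin{proof}[Proof of Theorem~\ref{thm:union}]
For $k=1$, take a single edge. Let $k\ge2$, and by induction let $\cG$ be a union of $k-1$ $r$-shift-chains which is not properly $(2k-3)$-colourable. For each $m\ge1$, we construct a union $\cS_m$ of $k-1$ $r$-shift-chains and one $m$-shift-chain which is not properly $(2k-1)$-colourable. The case $m=r$ then proves the theorem. For $\cS_1$, take one vertex forming an edge of size $1$.

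Let $F$ be a rooted forest with $m$ levels, having $|V(\cG)|$ roots and $|V(\cG)|$ children for each vertex above the last level. Order it level by level, with children following the order of their parents. Then the root-to-leaf paths form an $m$-shift-chain. The set of roots and each set of children are intervals, and we place a copy of $\cG$ on each of them.

Let $\vec A_1<\dots<\vec A_t$ be the edges of the last chain of $\cS_m$. Take copies $Y_1,\dots,Y_t$ of $\cG$ and, for each vertex $y$ of these copies, a copy $F_y$ of $F$. Order the vertices with $\cS_m$ first, then the forests $F_y$ in the order of $y$, and then $Y_1<\dots<Y_t$.

The first $k-1$ chains of $\cS_{m+1}$ are obtained by concatenating those of $\cS_m$ with those of all the new copies of $\cG$, which occupy disjoint intervals. The last chain consists of
\begin{itemize}
\item the edges $(\vec A_i,x)$, where $x\in F_y$ and $y\in Y_i$, followed by
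\item the edges $(\vec P,y)$, where $\vec P$ is a root-to-leaf path of $F_y$.
\end{itemize}
By the choice of the order, this is an $(m+1)$-shift-chain.

Suppose that $\cS_{m+1}$ has a proper $(2k-1)$-colouring. By the property of $\cS_m$, some $\vec A_i$ is monochromatic, say red. For $y\in Y_i$, the forest $F_y$ has no red vertex, so every copy of $\cG$ in it uses all $2k-2$ other colours. For each of these colours, we can therefore descend from a root to a leaf of $F_y$ along vertices of that colour. Hence $y$ is red. Thus $Y_i$ is monochromatic, which is impossible because it contains an edge.
\end{proof}

\end{document}
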